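# Not too little discs in families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calaque and Carmona proved that a locally constant prefactorization algebra on the discs of radius greater than $R$ in $\mathbb R^n$ is the same thing as an $\mathbb E_n$-algebra. We give a short proof of this theorem, in its strong form as a localization of $\infty$-operads. We let the discs move in continuous families and make two observations: this does not change the localization, and the families assemble to the little discs operad. The classical case $R=0$ is proved along the way.

## 1. Introduction

### Observables of a topological field theory

In the formalism of Costello–Gwilliam [CG], a field theory on $\mathbb R^n$ has an object of observables for each disc, and observables on disjoint discs can be multiplied inside any disc containing them. The theory is topological when enlarging a disc does not change its observables. Such structures are $\mathbb E_n$-algebras, by a result going back to Lurie [HA, Theorem 5.4.5.9].

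### Working at a fixed scale

A lattice model or an effective theory may supply observables only on discs of radius greater than some $R>0$. Calaque–Carmona [CC, Theorems 2.3 and 2.4] showed that, for a topological theory, this loses nothing: the operad $\mathsf D_n^R$ of these discs becomes $\mathbb E_n$ once its unary operations are inverted. They also showed that Lurie's method of weak approximations does not apply [CC, Appendix A].

Their proof first replaces open discs by closed ones, using a contractibility argument and a study of operadic localization through monoidal envelopes and hammocks. Mazel-Gee's theorem on the Rezk nerve [MG] then reduces the problem to the homotopy types of certain posets of nested discs. These are computed with Quillen's Theorem A and Lurie's Seifert–van Kampen theorem. Arakawa–Carmona–Pratali [ACP] have since extended Mazel-Gee's theorem to operads. Applied to $\mathsf D_n^R$, their theorem shortens the formal part of this route and again leads to posets of nested discs.

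### Main results and organization of the paper

We reprove the two theorems of Calaque–Carmona, stated below as Theorems 2.2 and 2.3, without any of the tools just listed and without Lurie's theorem. In particular, we never compute the homotopy type of a poset of discs.

Let $\mathsf P_m$ be the operad in sets whose colors are continuous families of discs of radius $>R$, parametrized by the simplex $\Delta^m$. The proof has two steps.

1. **All the $\mathsf P_m$ have the same localization** (§2.1). Subtracting the same small number from all radii preserves disjointness and inclusion, and a disc shrunk in this way lies in every disc close to the original one. A continuous motion of finitely many discs therefore gives a finite zigzag of natural inclusions.
2. **The $\mathsf P_m$ assemble to $\mathbb E_n$** (§2.2). A nested configuration is determined by its outermost discs and the relative positions of the others. The bound $R$ only asks that the outermost discs be large enough, which is a contractible choice.

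We combine the steps in §2.3 and treat cubes in §2.4. Appendix A states the general facts about $\infty$-categories that we use. We do not revisit the sections of [CC] on defects and quantization.

Several ingredients have precedents. Spaces of nested discs, and the use of dilations to remove the bound $R$ from them, come from [CC, §2.1]. Localizing a simplicial resolution level by level is a technique of Dwyer–Kan [DK]; see also the proof of [HA, Proposition 1.3.4.7] and [Ar]. Resolutions whose terms all have the same localization are also central in [AC] and [ACP], where the terms are made of strings of weak equivalences. Inclusions and isotopies of discs are compared in Weiss's embedding calculus [We]. The passage from categories to operads at the end of §2.3 was observed in [KSW, Appendix A]. Our contribution is to resolve $\mathsf D_n^R$ by families of discs and to control this resolution by the shrinking argument of Lemma 2.5.

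## 2. Large discs and little discs

Fix $n\geq1$ and $R\geq0$. A *disc* is an open ball $B(x,r)\subset\mathbb R^n$ with $0<r<\infty$. We identify it with the affine map $z\mapsto x+rz$. Discs thus form a topological group $G\cong\mathbb R^n\times(0,\infty)$, whose unit is $\mathbb D=B(0,1)$, and the radius is a homomorphism $\operatorname{rad}\colon G\to(0,\infty)$. We have

$$
B(x,r)\subseteq B(x',r')\iff \|x-x'\|\leq r'-r. \tag{1}
$$

Write $(U_1,\dots,U_k)\prec V$ if the discs $U_i$ are pairwise disjoint and contained in $V$, where $k=0$ is allowed. This relation is invariant under left multiplication by $G$. The little discs operad has spaces of operations

$$
\mathbb E_n(k)=\{(e_1,\dots,e_k)\in G^k:\ (e_1,\dots,e_k)\prec\mathbb D\},
$$

and its composition is given by multiplication in $G$.

**Definition 2.1** ([CC]). The colors of the operad $\mathsf D_n^R$ are the discs of radius $>R$. There is one operation $(U_1,\dots,U_k)\to V$ if $(U_1,\dots,U_k)\prec V$, and none otherwise. The morphism $\gamma\colon\mathsf D_n^R\to\mathbb E_n$ takes this operation to $(V^{-1}U_1,\dots,V^{-1}U_k)$. A $\mathsf D_n^R$-algebra is *locally constant* if it takes all unary operations to equivalences.

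**Theorem 2.2** (Calaque–Carmona). *Let $\mathcal V$ be a symmetric monoidal $\infty$-category. Restriction along $\gamma$ is an equivalence onto the $\infty$-category of locally constant algebras:*

$$
\gamma^*\colon \mathrm{Alg}_{\mathbb E_n}(\mathcal V)\xrightarrow{\ \sim\ }\mathrm{Alg}^{\mathrm{lc}}_{\mathsf D_n^R}(\mathcal V).
$$

This is a special case of the following statement.

**Theorem 2.3** (Calaque–Carmona). *For every $\infty$-operad $\mathcal O$, the functor $\gamma^*\colon\mathrm{Alg}_{\mathbb E_n}(\mathcal O)\to\mathrm{Alg}^{\mathrm{lc}}_{\mathsf D_n^R}(\mathcal O)$ is an equivalence. Thus $\gamma$ is the localization of the $\infty$-operad $\mathsf D_n^R$ at all its unary operations.*

We work with operator categories, as in [HA, §2.1.1]. For an operad $\mathsf Q$ in sets or topological spaces, the objects of $\mathsf Q^\otimes$ are finite lists of colors. A morphism $(a_1,\dots,a_k)\to(b_1,\dots,b_l)$ is a map $\alpha\colon\langle k\rangle\to\langle l\rangle$ in $\mathrm{Fin}_*$, together with an operation $(a_i)_{\alpha(i)=j}\to b_j$ for each $1\le j\le l$.

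We always write $W$ for the class of morphisms lying over identities of $\mathrm{Fin}_*$, that is, the lists of unary operations. We set

$$
L\mathsf Q=\mathsf Q^\otimes[W^{-1}],
$$

where the localization is taken in $\infty$-categories.

### 2.1. Families of discs

**Definition 2.4.** For $m\geq0$, let $\mathsf P_m$ be the following operad in sets. Its colors are the continuous maps $u\colon\Delta^m\to G$, written $u(t)=B(x_u(t),r_u(t))$, with $r_u(t)>R$ for all $t$. There is one operation $(u_1,\dots,u_k)\to v$ if

$$
(u_1(t),\dots,u_k(t))\prec v(t)\quad\text{for all }t\in\Delta^m,
$$

and none otherwise.

Precomposition makes $\mathsf P_\bullet$ a simplicial object in operads, with $\mathsf P_0=\mathsf D_n^R$.

**Lemma 2.5.** *The inclusion of constant families $c\colon\mathsf P_0\to\mathsf P_m$ induces an equivalence $L\mathsf P_0\simeq L\mathsf P_m$.*

*Proof.* Regard $\Delta^m$ as a convex subset of $\mathbb R^m$ with a vertex at $0$. Evaluation at this vertex is a morphism $\mathrm{ev}\colon\mathsf P_m\to\mathsf P_0$ with $\mathrm{ev}\circ c=\mathrm{id}$.

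*Finitely many colors.* Let $\iota\colon\mathsf F\hookrightarrow\mathsf P_m$ be a full suboperad with finitely many colors. We claim that $\iota$ and $c\circ\mathrm{ev}\circ\iota$ induce equivalent functors $L\mathsf F\to L\mathsf P_m$.

Since $\Delta^m$ is compact, there is $\varepsilon>0$ with $r_u(t)>R+\varepsilon$ for all colors $u$ of $\mathsf F$ and all $t$. For $s\in[0,1]$, define $h_s,h_s^-\colon\mathsf F\to\mathsf P_m$ by

$$
(h_su)(t)=B\big(x_u(st),\,r_u(st)\big),\qquad
(h_s^-u)(t)=B\big(x_u(st),\,r_u(st)-\varepsilon\big).
$$

The map $h_s$ is a morphism of operads because operations are defined pointwise. So is $h_s^-$: subtracting $\varepsilon$ from all radii keeps disjoint discs disjoint, and it preserves inclusions by (1).

By uniform continuity, there is an integer $N\geq1$ such that

$$
\|x_u(st)-x_u(s't)\|+|r_u(st)-r_u(s't)|\leq\varepsilon
$$

for all colors $u$ of $\mathsf F$ and all $t$, whenever $|s-s'|\leq1/N$. For such $s,s'$, formula (1) gives

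$$
(h_s^-u)(t)\subseteq(h_{s'}u)(t).
$$

These inclusions define a transformation $h_s^-\Rightarrow h_{s'}$ of functors $\mathsf F^\otimes\to\mathsf P_m^\otimes$, with components in $W$. It is natural because $\mathsf P_m^\otimes\to\mathrm{Fin}_*$ is faithful. We obtain a zigzag

$$
c\circ\mathrm{ev}\circ\iota=h_0\Leftarrow h_0^-\Rightarrow h_{1/N}\Leftarrow h_{1/N}^-\Rightarrow\cdots\Rightarrow h_1=\iota .
$$

Every arrow becomes an equivalence after localization, which proves the claim.

*All colors.* Write $\mathrm{Ar}(\mathcal C)=\mathrm{Map}([1],\mathcal C)$ for the space of arrows of an $\infty$-category, and put $Z_m=\mathrm{Ar}(L\mathsf P_m)$. By Fact A.2, it suffices to show that $\mathrm{ev}\colon Z_m\to Z_0$ is an equivalence.

The category $\mathsf P_m^\otimes$ is the directed union of the $\mathsf F^\otimes$, so $Z_m$ is the filtered colimit of the spaces $\mathrm{Ar}(L\mathsf F)$, by Corollary A.3. A map $f\colon K\to Z_m$ from a finite complex factors up to homotopy through one of these spaces. The claim therefore gives

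$$
f\simeq c\circ\mathrm{ev}\circ f .
$$

Taking $K$ to be a point shows that $c$ and $\mathrm{ev}$ are inverse bijections on $\pi_0$. Taking $K$ to be a sphere shows that a homotopy class killed by $\mathrm{ev}$ is freely nullhomotopic, hence trivial. So $\mathrm{ev}$ is injective on all homotopy groups. It is also surjective on them, since it has the section $c$, whose image meets every component. $\square$

### 2.2. Nested discs

Let $\alpha=\big(\langle k_0\rangle\to\dots\to\langle k_p\rangle\big)$ be a chain in $\mathrm{Fin}_*$. We view it as a forest with set of nodes $I=\coprod_{q=0}^p\{1,\dots,k_q\}$. The *parent* $\pi(i)$ of a node $i$ is its image under the next map of the chain, provided there is a next map and the image is not the base point. Let $J\subseteq I$ be the set of *roots*, the nodes without a parent. Define subspaces

$$
\begin{aligned}
X_\alpha&=\big\{U\in G^{I}:\ \operatorname{rad}U_j>R\ \text{ and }\ (U_i)_{\pi(i)=j}\prec U_j\ \text{ for all }j\in I\big\},\\
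Y_\alpha&=\big\{e\in G^{I\setminus J}:\ (e_i)_{\pi(i)=j}\prec\mathbb D\ \text{ for all }j\in I\big\}.
\end{aligned}
$$

Their points are the lifts of $\alpha$ to $\mathsf P_0^\otimes$ and to $\mathbb E_n^\otimes$, respectively. On lifts, $\gamma$ is the continuous map given by $\gamma(U)_i=U_{\pi(i)}^{-1}U_i$.

**Lemma 2.6.** *The map $\gamma\colon X_\alpha\to Y_\alpha$ is a trivial bundle with contractible fiber.*

*Proof.* For $e\in Y_\alpha$, define $g_i(e)\in G$ recursively by $g_\rho(e)=1$ for a root $\rho$, and $g_i(e)=g_{\pi(i)}(e)\,e_i$ otherwise. Let $\mu_\rho(e)>0$ be the minimum of $\operatorname{rad}g_i(e)$ over the nodes of the tree with root $\rho$. It depends continuously on $e$.

A family $U\in G^I$ satisfies $U_{\pi(i)}^{-1}U_i=e_i$ for all $i\notin J$ exactly when $U_i=U_\rho\, g_i(e)$ for every node $i$, where $\rho$ is the root of $i$. Such a family satisfies the conditions involving $\prec$, by $G$-invariance. Its radii all exceed $R$ exactly when $\operatorname{rad}U_\rho>R/\mu_\rho(e)$ for every root $\rho$. Writing $U_\rho=B(x_\rho,r_\rho)$ and $e=\gamma(U)$, we get a homeomorphism over $Y_\alpha$:

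$$
X_\alpha\xrightarrow{\ \cong\ }Y_\alpha\times\big(\mathbb R^n\times(0,\infty)\big)^J,\qquad
U\longmapsto\Big(e,\ \big(x_\rho,\ r_\rho-R/\mu_\rho(e)\big)_{\rho\in J}\Big).\qquad\square
$$

**Corollary 2.7.** *There is an equivalence of $\infty$-categories*

$$
\operatorname*{colim}_{[m]\in\Delta^{\mathrm{op}}}\mathsf P_m^\otimes\simeq\mathbb E_n^\otimes
$$

*whose restriction to $\mathsf P_0^\otimes$ is $\gamma$.*

*Proof.* Put $X_p=\coprod_\alpha X_\alpha$, where $\alpha$ runs over the chains of length $p$. Then $X_\bullet$ is the nerve of $\mathsf P_0^\otimes$ equipped with a topology. Its faces and degeneracies omit or repeat coordinates, so they are continuous. The nerve of the topological category $\mathbb E_n^\otimes$ is given by $\mathrm N_p(\mathbb E_n^\otimes)=\coprod_\alpha Y_\alpha$. By Lemma 2.6, the simplicial map $\gamma\colon X_\bullet\to\mathrm N_\bullet(\mathbb E_n^\otimes)$ is an equivalence in each degree.

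Since $\Delta^m$ is connected, a singular $m$-simplex of $X_p$ is a chain $\alpha$ together with a continuous map $\Delta^m\to X_\alpha$. This is precisely a chain of $p$ morphisms in $\mathsf P_m^\otimes$. Hence

$$
\mathrm{Sing}_m(X_p)=\mathrm N_p(\mathsf P_m^\otimes),
$$

naturally in $m$ and $p$. The homotopy type of a topological space is naturally the colimit over $\Delta^{\mathrm{op}}$ of its sets of singular simplices. We therefore have equivalences of simplicial spaces

$$
\operatorname*{colim}_{[m]\in\Delta^{\mathrm{op}}}\mathrm N_\bullet(\mathsf P_m^\otimes)\simeq X_\bullet\xrightarrow{\ \sim\ }\mathrm N_\bullet(\mathbb E_n^\otimes),
$$

whose composite restricts to $\mathrm N_\bullet(\gamma)$ at $m=0$. Now apply the colimit-preserving functor of Fact A.1. $\square$

### 2.3. Proof of Theorem 2.3

We first show that $\gamma\colon\mathsf P_0^\otimes\to\mathbb E_n^\otimes$ is a localization of $\infty$-categories at $W$.

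By (1), the space $\mathbb E_n(1)$ is convex. Every unary operation of $\mathbb E_n$ is thus homotopic to the identity, and $\gamma$ inverts $W$. Each leg $\mathsf P_m^\otimes\to\mathbb E_n^\otimes$ of the colimit cone in Corollary 2.7 is equivalent to $\gamma\circ\mathrm{ev}$, because $\mathrm{ev}$ is a structure map of $\mathsf P_\bullet$. So every leg inverts $W$.

For any $\infty$-category $\mathcal C$, the equivalence $\mathrm{Fun}(\mathbb E_n^\otimes,\mathcal C)\simeq\lim_m\mathrm{Fun}(\mathsf P_m^\otimes,\mathcal C)$ therefore lands in the full subcategory $\lim_m\mathrm{Fun}(L\mathsf P_m,\mathcal C)$. This gives the first of the equivalences

$$
\mathrm{Fun}(\mathbb E_n^\otimes,\mathcal C)\xrightarrow{\ \sim\ }\lim_{[m]\in\Delta}\mathrm{Fun}(L\mathsf P_m,\mathcal C)\xrightarrow{\ \sim\ }\mathrm{Fun}(L\mathsf P_0,\mathcal C). \tag{2}
$$

The second holds because the diagram is constant, by Lemma 2.5, and $\Delta$ is weakly contractible. The composite is restriction along $\gamma$, as required.

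Now let $\mathcal O^\otimes\to\mathrm{Fin}_*$ be an $\infty$-operad. Apply (2) to $\mathcal C=\mathcal O^\otimes$ and to $\mathcal C=\mathrm{Fin}_*$, and take fibers over the structure functors. This identifies $\mathrm{Fun}_{\mathrm{Fin}_*}(\mathbb E_n^\otimes,\mathcal O^\otimes)$ with the full subcategory of $\mathrm{Fun}_{\mathrm{Fin}_*}(\mathsf P_0^\otimes,\mathcal O^\otimes)$ on the functors that invert $W$. Algebras form the full subcategories of functors preserving inert morphisms, so two checks remain.

- *A functor $A\colon\mathbb E_n^\otimes\to\mathcal O^\otimes$ over $\mathrm{Fin}_*$ preserves inert morphisms if and only if $A\gamma$ does.* The functor $\gamma$ preserves inert morphisms and is surjective on objects. An inert morphism is determined up to equivalence by its source and its image in $\mathrm{Fin}_*$. Hence every inert morphism of $\mathbb E_n^\otimes$ is equivalent to the image of one in $\mathsf P_0^\otimes$.
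- *A $\mathsf P_0$-algebra $A$ inverts $W$ if and only if it is locally constant.* Under the equivalence $\mathcal O^\otimes_{\langle k\rangle}\simeq(\mathcal O^\otimes_{\langle1\rangle})^k$, the image of a list $(w_1,\dots,w_k)$ of unary operations is $(A(w_1),\dots,A(w_k))$.

Thus $\gamma^*$ restricts to an equivalence $\mathrm{Alg}_{\mathbb E_n}(\mathcal O)\simeq\mathrm{Alg}^{\mathrm{lc}}_{\mathsf D_n^R}(\mathcal O)$. This proves Theorem 2.3, and with it Theorem 2.2. $\square$

**Remark 2.8.** The obstruction in [CC, Appendix A] is that a fixed disc of radius barely above $R>0$ receives no binary operation. It does not arise here because the outermost discs in Lemma 2.6 are free to grow.

### 2.4. Cubes and non-unital operads

Formula (1) and the $G$-invariance of $\prec$ hold for the open balls of any norm on $\mathbb R^n$, and we used nothing else about the shape of a disc. Theorems 2.2 and 2.3 therefore hold for every norm, with $\mathbb E_n$ replaced by the corresponding operad of little balls. The maximum norm gives the result for open cubes in [CC, §2.4].

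The proof also applies if nullary operations are removed from all the operads. The only change is that, in §2.2, $\alpha$ runs over chains of surjections.

## Appendix A. Recollections on $\infty$-categories

We use two standard consequences of the equivalence between $\infty$-categories and complete Segal spaces [Re, JT]. Let $\mathcal S$ be the $\infty$-category of spaces. A topologically enriched category $C$, and in particular an ordinary category, has a nerve $\mathrm N_\bullet C\in\mathrm{Fun}(\Delta^{\mathrm{op}},\mathcal S)$, with

$$
\mathrm N_pC=\coprod_{c_0,\dots,c_p}C(c_0,c_1)\times\dots\times C(c_{p-1},c_p).
$$

**Fact A.1.** *The colimit-preserving functor $\mathrm{Fun}(\Delta^{\mathrm{op}},\mathcal S)\to\mathrm{Cat}_\infty$ extending the inclusion $\Delta\subset\mathrm{Cat}_\infty$ takes $\mathrm N_\bullet C$ to the $\infty$-category presented by $C$ (its homotopy coherent nerve), naturally in $C$.*

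This is due to Joyal and Joyal–Tierney. See [Ar, Proposition 3.2] for a short deduction from [Re, Theorem 7.7].

**Fact A.2.** *The functor $\mathrm{Ar}=\mathrm{Map}([1],-)\colon\mathrm{Cat}_\infty\to\mathcal S$ preserves filtered colimits and detects equivalences.*

Indeed, $\mathrm{Ar}$ evaluates a complete Segal space in degree $1$. The Segal and completeness conditions involve only finite limits, so filtered colimits of complete Segal spaces are computed degreewise. A map that is an equivalence in degree $1$ is an equivalence in degree $0$, which is a retract, and then in every degree by the Segal condition.

**Corollary A.3.** *Let an ordinary category $C$ be the directed union of subcategories $C_i$. Let $W$ be a class of morphisms of $C$, and put $W_i=W\cap C_i$. Then*

$$
\mathrm{Ar}\big(C[W^{-1}]\big)\simeq\operatorname*{colim}_i\mathrm{Ar}\big(C_i[W_i^{-1}]\big).
$$

*Proof.* The nerve of $C$ is the filtered colimit of the nerves of the $C_i$, so $C\simeq\operatorname{colim}_iC_i$ in $\mathrm{Cat}_\infty$ by Fact A.1. A functor out of $C$ inverts $W$ if and only if it inverts every $W_i$. Hence $C[W^{-1}]\simeq\operatorname{colim}_iC_i[W_i^{-1}]$, and Fact A.2 applies. $\square$
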